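\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym,theorem,hyperref}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Rind}{\mathbf{R}\!\ind}
\newcommand{\qed}{\unskip\nobreak\hfill\hbox{ $\Box$}}

\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Corollary}[subsection]{Corollary}
\theorembodyfont{\normalfont}
\newtheorem{Definition}[subsection]{Definition}
\newtheorem{Recollection}[subsection]{Recollection}
\newtheorem{Remark}[subsection]{Remark}

\begin{document}
\title{Finite good filtration dimension\\ by truncating a resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\sloppy

\begin{abstract}
Let a connected reductive group $G$ in characteristic $p>0$ act on a finitely
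generated commutative algebra $A$ that has a good filtration. For $G=\GL_N$ or
$\SL_N$, Srinivas and van der Kallen proved that an equivariant finitely
generated $A$-module has finite good filtration dimension and that its
cohomology groups are noetherian over $A^G$. We give a short proof, which is the
same for every $G$. It needs no resolution of the diagonal. We cut off a free
resolution after $\dim G/B+1$ steps, apply Kempf vanishing, and count weights.
\end{abstract}

\section{Introduction}
Fix an algebraically closed field $k$ of characteristic $p>0$ and a connected
reductive group $G$ over $k$. All representations are rational, and so is all
cohomology. A \emph{$G$-algebra} is a commutative $k$-algebra $A$ with an action
of $G$ by algebra automorphisms. An \emph{$AG$-module} is a finitely generated
$A$-module $M$ with an action of $G$ satisfying $g(am)=g(a)g(m)$.

Touz\'e and van der Kallen \cite{TvdK} proved cohomological finite generation
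(CFG): the algebra $H^*(G,A)$ is finitely generated whenever $A$ is. A main
ingredient of their proof is the case $G=\GL_N$, $\SL_N$ of the theorem below,
due to Srinivas and van der Kallen \cite[Theorem 1.1]{SvdK}. Our purpose is to
give it a simple proof.

\begin{Theorem}\label{main}
Suppose the finitely generated $G$-algebra $A$ admits a good filtration. Then
for every $AG$-module $M$:
\begin{enumerate}
\item the good filtration dimension of $M$ is finite;
\item for all $i$, the $A^G$-module $H^i(G,M)$ is noetherian.
\end{enumerate}
\end{Theorem}

The version for polynomial representations \cite[Theorem 1.2]{SvdK} is a special
case.

\begin{Corollary}\label{schur}
Let $G=\GL_N$ act polynomially on $A$ and $M$, and suppose the finitely generated
algebra $A$ admits a Schur filtration. Then the Schur filtration dimension of the
$AG$-module $M$ is finite.
\end{Corollary}

Van der Kallen \cite{fgfdim} first obtained Theorem \ref{main} under restrictions
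on $p$. To remove them, \cite{SvdK} resolves the diagonal of a Grassmannian, runs
one induction over the factors of a product of Grassmannians and another over
the gradings of its Cox ring, and then covers a degeneration of $A$ by a ring of
invariants in such a Cox ring. The same route is taken over a noetherian base in
\cite{family}; see \cite{GP} for a recent survey. For other groups the theorem is
known as a consequence of (CFG), see \cite[Corollary 1.5]{TvdK}, and that
deduction rests on \cite{SvdK}. Finiteness of each individual $H^i(G,M)$ over
$A^G$ is also treated in \cite{AHTW}, by an induction that passes through the
Grosshans graded algebra.

Like \cite{cohGrosshans}, \cite{fgfdim} and \cite{SvdK}, we begin by passing to
the Grosshans graded algebra $\gr A$. From there on the argument is different. We
show that for a graded $(\gr A)G$-module $L$ there is a constant $c$ such that
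\[
H^i(G,L_n\otimes\nabla(\nu))\neq0\quad\Longrightarrow\quad i+|n-\hgt\nu|\leq c,
\]
where $\hgt$ is the Grosshans height. Both parts of the theorem are read off from
this. The estimate amounts to two inequalities. One comes from the weights of
$L_n$. The other comes from the weights of a truncated resolution of $L$, taken
modulo the ideal spanned by the lower weight vectors of $\gr A$.

The truncation idea is borrowed from the study of rational singularities. There
Kawamata \cite[Lemma 7.4]{Kawamata} shows that a bounded coherent complex is a
direct summand of the direct image of a truncation of its derived pullback; see
also the introduction of \cite{MS}. Lemma \ref{truncation} is a variant for
induction from a Borel subgroup, and we prove it in full. What we contribute is
its application to $\gr A$. Besides generalities on induction, the proof relies
only on Kempf vanishing and on Grosshans' description of $\gr A$, both of which
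are also used in \cite{SvdK}. We need no Cox rings, multigradings or Steinberg
modules, nor the theorem on tensor products of good filtrations.

\section{Conventions and recollections}
Our general reference is \cite{Jantzen}. Choose a maximal torus $T$ and a Borel
subgroup $B=TU$ whose roots are \emph{negative}. Put $d=\dim G/B$ and
$\ind=\ind_B^G$. The \emph{height} of a weight $\mu$ is the integer
\[
\hgt\mu=\sum_{\alpha>0}\langle\mu,\alpha^\vee\rangle .
\]
It is positive on positive roots and nonnegative on dominant weights. The longest
element of the Weyl group changes its sign. Hence, if the weights of a $G$-module
have height $\leq b$, then they also have height $\geq-b$.

For dominant $\lambda$ let $\nabla(\lambda)=\ind k_\lambda$. Evaluation is a
surjection of $B$-modules $\nabla(\lambda)\to k_\lambda$, and the weights of its
kernel have height $<\hgt\lambda$ \cite[II.2.2]{Jantzen}. In particular
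$\nabla(\lambda)$ is one dimensional if $\hgt\lambda=0$.

\begin{Recollection}\label{induction}
Write $\Rind$ for the derived functor of $\ind$ on bounded below complexes. The
cohomology of a group with coefficients in a complex means hypercohomology.
\begin{itemize}
\item[(a)] $R^i\ind=0$ for $i>d$ \cite[I.5.12]{Jantzen}.
\item[(b)] $R^i\ind(E\otimes W)\cong R^i\ind(E)\otimes W$ for a $B$-module $E$ and
a $G$-module $W$ (the tensor identity, \cite[I.4.8]{Jantzen}).
\item[(c)] $R^i\ind k_\lambda=0$ for $i>0$ and $\lambda$ dominant (Kempf
vanishing, \cite[II.4.5]{Jantzen}).
\item[(d)] $H^i(B,C)\cong H^i(G,\Rind C)$, naturally in the complex $C$, since
$\ind$ preserves injectives and $(\ind E)^G=E^B$; cf.\ \cite[I.4.5]{Jantzen}.
\item[(e)] Cohomology and the functors $R^i\ind$ commute with direct limits
\cite[I.4.17]{Jantzen}.
\end{itemize}
Thus a $G$-module $W$ satisfies $\Rind W\cong W$, and for dominant $\nu$
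\begin{equation}\label{GB}
H^i(G,W\otimes\nabla(\nu))\cong H^i(B,W\otimes k_\nu).
\end{equation}
\end{Recollection}

\begin{Definition}\label{gfd}
A \emph{good filtration} of a $G$-module $W$ is an exhaustive chain of submodules
$0=W_{-1}\subseteq W_0\subseteq\cdots$ in which every layer is a direct sum of
modules $\nabla(\lambda)$. The \emph{good filtration dimension} of $W$ is at most
$m$ if $H^i(G,W\otimes\nabla(\nu))=0$ for all $i>m$ and all dominant $\nu$
\cite{FP}.
\end{Definition}

For a $G$-algebra $A$, let $A_{\leq n}$ be the largest $G$-submodule in which all
weights have height $\leq n$. These submodules exhaust $A$, and one has
$A_{\leq-1}=0$ and $A_{\leq m}A_{\leq n}\subseteq A_{\leq m+n}$. The
\emph{Grosshans graded algebra} is $\gr A=\bigoplus_{n\geq0}\gr_nA$, where
$\gr_nA=A_{\leq n}/A_{\leq n-1}$.

\begin{Theorem}[Grosshans]\label{grosshans}
Let $A$ be a finitely generated $G$-algebra with a good filtration. Then
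$\gr_nA$ is a direct sum of modules $\nabla(\lambda)$ with $\hgt\lambda=n$, and
the $k$-algebra $\gr A$ is finitely generated.
\end{Theorem}

See \cite{Grosshans}, or the later account in \cite[\S5]{FvdK}. The finite
generation is a fact of classical invariant theory. With $U^+$ opposite to $U$,
one has $\gr A\cong(A^{U^+}\otimes k[G/U])^T$, and both tensor factors are
finitely generated algebras.

\section{Weights}
The following lemma is standard, cf.\ \cite{CPSvdK} and
\cite[II.4.8--4.10]{Jantzen}. We include the proof.

\begin{Lemma}\label{weights}
Let $E$ be a $B$-module whose weights all have height $\geq-b$.
\begin{enumerate}
\item $H^i(B,E)=0$ for $i>b$.
\item If a commutative ring $C$ acts on $E$ by $B$-module endomorphisms and every
weight space of $E$ is a noetherian $C$-module, then so is every $H^i(B,E)$.
\end{enumerate}
\end{Lemma}

\paragraph{Proof}
As a $T$-module, $Y=\ind_T^Bk=k[U]$ is a polynomial ring on generators whose
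weights are the positive roots. Put $J=Y/k$. Then the weights of $J^{\otimes i}$
have height $\geq i$, and those of height $\leq b$ span a finite dimensional
subspace. Tensor $0\to k\to Y\to J\to0$ with $E\otimes J^{\otimes i}$ for
$i\geq0$, and splice. This gives a resolution of $E$, functorial in $E$, by the
injective $B$-modules
$E\otimes J^{\otimes i}\otimes Y\cong\ind_T^B(E\otimes J^{\otimes i})$.
So $H^*(B,E)$ is the cohomology of a complex with $i$-th term
\[
(E\otimes J^{\otimes i})^T=\bigoplus_{i\leq\hgt\mu\leq b}
E_{-\mu}\otimes(J^{\otimes i})_\mu .
\]
This term is a finite direct sum of copies of weight spaces of $E$, and it is
zero for $i>b$.\qed

\section{Truncated resolutions}
In the next lemma no vanishing is required of the last term $F'_{d+1}$. This is
why it will not matter that free resolutions over $\gr A$ may be infinite.

\begin{Lemma}\label{truncation}
Let
\[
0\to F_{d+1}\to F_d\to\cdots\to F_0\to W\to0
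\]
be an exact sequence of $G$-modules. Let $F'_j\subseteq F_j$ be $B$-submodules
that form a subcomplex, with $\Rind F'_j=0$ for $0\leq j\leq d$. If
$H^i(G,W)\neq0$, then $H^{i+j}(B,F_j/F'_j)\neq0$ for some $j$ with
$0\leq j\leq d+1$.
\end{Lemma}

\paragraph{Proof}
Let $F'\subseteq F$ be the complexes with $F'_j\subseteq F_j$ in cohomological
degree $-j$. The terms $F'_0,\dots,F'_d$ form a subcomplex of $F'$ that is killed
by $\Rind$. Hence
\[
\Rind F'\cong(\Rind F'_{d+1})[d+1],
\]
and by \ref{induction}(a) this has cohomology in degrees $\leq-1$ only. On the
other hand $\Rind F\cong\Rind W\cong W$ sits in degree $0$. In a derived category
there is no nonzero morphism from an object with cohomology in negative degrees
to an object concentrated in degree $0$. So $\Rind F'\to\Rind F$ is zero, and by
\ref{induction}(d) so is $H^i(B,F')\to H^i(B,F)$.

The long exact sequence now shows that $H^i(G,W)=H^i(B,F)$ embeds in
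$H^i(B,F/F')$. The lemma follows, because the complex $F/F'$ has a finite
filtration with layers $(F_j/F'_j)[j]$.\qed

\section{Graded modules}
In this section $R=\bigoplus_{n\geq0}R_n$ is a noetherian graded $G$-algebra in
which each $R_n$ is a direct sum of modules $\nabla(\lambda)$ with
$\hgt\lambda=n$. All gradings are by $G$-submodules.

Let $I_n\subseteq R_n$ be the span of the weight vectors of height $<n$, and put
$I=\bigoplus_nI_n$. Heights add under multiplication and $U$ lowers weights, so
$I$ is a $B$-stable graded ideal. All weights of $(R/I)_n$ have height
\emph{exactly} $n$.

\begin{Lemma}\label{ideal}
For every $n$ and every $G$-module $W$ one has $\Rind(I_n\otimes W)=0$.
\end{Lemma}

\paragraph{Proof}
The module $I_n$ is a direct sum of kernels of evaluation maps
$\nabla(\lambda)\to k_\lambda$. By Kempf vanishing, $\Rind$ turns such a map into
the identity of $\nabla(\lambda)$. So it kills the kernel. Now use
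\ref{induction}(b) and (e).\qed

\begin{Proposition}\label{estimate}
For every graded $RG$-module $L$ there is an integer $c\geq0$ with the following
property. If $\nu$ is dominant and $H^i(G,L_n\otimes\nabla(\nu))\neq0$, then
\[
i+|n-\hgt\nu|\leq c .
\]
\end{Proposition}

\paragraph{Proof}
A graded $RG$-module is a quotient of $R\otimes V$, where $V$ is any finite
dimensional graded $G$-submodule containing a set of generators. As $R$ is
noetherian, the kernel is again a graded $RG$-module. Repeating this, we get an
exact sequence of graded $RG$-modules
\[
0\to P_{d+1}\to P_d\to\cdots\to P_0\to L\to0
\]
and finite dimensional graded $G$-modules $V_0,\dots,V_{d+1}$, such that
$P_j=R\otimes V_j$ for $j\leq d$ and $P_{d+1}$ is a quotient of
$R\otimes V_{d+1}$. Choose $c$ so that $|\hgt\mu-e|\leq c$ whenever $\mu$ is a
weight of the degree $e$ part of some $V_j$. Assume
$H^i(G,L_n\otimes\nabla(\nu))\neq0$.

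As $L$ is a quotient of $R\otimes V_0$, the weights of the $G$-module $L_n$ have
height $\leq n+c$, hence also $\geq-n-c$. By (\ref{GB}) we have
$H^i(B,L_n\otimes k_\nu)\neq0$. So Lemma \ref{weights} gives
\[
i\leq c+n-\hgt\nu .
\]

Next apply Lemma \ref{truncation} with
\[
W=L_n\otimes\nabla(\nu),\qquad F_j=(P_j)_n\otimes\nabla(\nu),\qquad
F'_j=(IP_j)_n\otimes\nabla(\nu).
\]
The $F'_j$ form a subcomplex because the differentials of $P$ are $R$-linear. For
$j\leq d$ we have $IP_j=I\otimes V_j$, so $\Rind F'_j=0$ by Lemma \ref{ideal}.
Thus $H^{i+j}(B,F_j/F'_j)\neq0$ for some $j$ with $0\leq j\leq d+1$. Now
$P_j/IP_j$ is a quotient of $(R/I)\otimes V_j$, so the weights of its degree $n$
part have height $\geq n-c$. The weights of $\nabla(\nu)$ have height
$\geq-\hgt\nu$. Therefore those of $F_j/F'_j$ have height $\geq n-c-\hgt\nu$, and
Lemma \ref{weights} gives
\[
i\leq i+j\leq c-n+\hgt\nu .
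\]
The two inequalities together are the assertion.\qed

\section{Proofs of the main results}
\paragraph{Proof of Theorem \ref{main}}
By Theorem \ref{grosshans}, the previous section applies to $R=\gr A$. Pick a
finite dimensional $G$-submodule $V\subseteq M$ that generates $M$ over $A$, and
put
\[
M_n=A_{\leq n}V,\qquad L_n=M_n/M_{n-1},\qquad L=\bigoplus_{n\geq0}L_n .
\]
Then $M_{-1}=0$ and $M=\bigcup_nM_n$. Moreover $L$ is a graded $R$-module
generated by $V\subseteq L_0$, so it is a graded $RG$-module. Let $c$ be its
constant from Proposition \ref{estimate}.

Let $i>c$ and let $\nu$ be dominant. Then $H^i(G,L_n\otimes\nabla(\nu))=0$ for
all $n$. By induction on $n$ the same holds with $M_n$ in place of $L_n$, and in
the limit it holds with $M$. So the good filtration dimension of $M$ is at most
$c$. This is part 1.

For part 2, take $\nu=0$ in Proposition \ref{estimate}. It says that
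$H^*(G,L_n)=0$ for $n>c$. Hence there are isomorphisms of $A^G$-modules
\[
H^i(G,M)\cong H^i(G,M_c)\cong H^i(B,M_c).
\]
It remains to check that Lemma \ref{weights}(2) applies to $E=M_c$ and $C=A^G$.
The heights of the weights of $M_c$ are bounded, as $M_c$ is a quotient of
$A_{\leq c}\otimes V$. Since $R$ is a noetherian graded ring, each $L_n$ is a
noetherian module over $R_0=A_{\leq0}$, and then so is $M_c$. The ring $R_0$ is a
direct sum of one dimensional modules $\nabla(\lambda)$, so its zero weight space
is $A^G$. Consequently an $A^G$-submodule $X$ of a weight space $(M_c)_\mu$ is
recovered from the $R_0$-module it generates, as $X=R_0X\cap(M_c)_\mu$. So
$(M_c)_\mu$ is a noetherian $A^G$-module, as required.\qed

\begin{Remark}\label{restriction}
In \cite{SvdK} the good filtration dimension of a $\GL_N$-module is defined by
restricting to $\SL_N$ and testing against the direct sum of all the
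$\nabla(\nu)$. A good filtration for $\GL_N$ restricts to one for $\SL_N$. So
Theorem \ref{main} for $\SL_N$ gives part 1 in that form as well.
\end{Remark}

\paragraph{Proof of Corollary \ref{schur}}
A Schur filtration is a good filtration in which only polynomial
$\nabla(\lambda)$ occur. The Schur filtration dimension of a polynomial
representation is, by the definition in \cite[\S2]{SvdK}, its good filtration
dimension. Apply Theorem \ref{main} and Remark \ref{restriction}.\qed

\end{document}
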